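\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathbb O}\newcommand{\DD}{\mathbb D}
\newcommand{\bN}{\mathbf N}\newcommand{\bu}{\mathbf u}
\newcommand{\X}{\mathfrak X}\newcommand{\fs}{\mathfrak s}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\sQ}{\mathscr Q}\newcommand{\sR}{\mathscr R}
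\newcommand{\sD}{\mathsf D}\newcommand{\iu}{\mathrm i}
\newcommand{\hb}{{\hat b}}\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\QDM}{QDM}\DeclareMathOperator{\mir}{mir}
\DeclareMathOperator{\NE}{NE}\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Asym}{Asym}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Ker}{Ker}

\title[Decomposition theorems for toric stacks]
{Short proofs of the decomposition theorems for quantum D-modules
of toric Deligne--Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iritani proved that the equivariant quantum D-module of a toric
Deligne--Mumford stack splits formally under a discrepant wall-crossing.
For weighted blowups between compact weak Fano toric stacks, he showed
that a sectorial lift of the splitting induces Orlov's decomposition of
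the $K$-group. We give short, mutually independent proofs of both theorems
in their original generality. The first is reduced to a degree count and
linear algebra. The second is obtained by following compact chains in the
mirror as the potential varies.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a birational map $\X_+\dashrightarrow\X_-$ decreases the
canonical class. One expects the quantum cohomology of $\X_-$ to be a
summand of that of $\X_+$, in a way that reflects a semiorthogonal
decomposition of the derived category. For toric Deligne--Mumford stacks,
Iritani \cite{Ir20} proved two theorems of this kind, one formal and one
analytic. In this paper we simplify both proofs. Like \cite{Ir20}, we start
from mirror symmetry for a single toric stack \cite{CCIT20,Ir09}. No
result of \cite{Ir20} is assumed.

\subsection{Quantum D-modules}
Let $\X$ be a smooth semiprojective toric Deligne--Mumford stack (a
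\emph{toric stack}) of dimension $n$ with torus $\T$, and put
$N=\dim H^*_{\rm CR}(\X)$. The quantum D-module $\QDM(\X)$ is the trivial
$H^*_{\rm CR}(\X)$-bundle with the flat connection
\[
\nabla_{\partial/\partial\tau^i}=\frac{\partial}{\partial\tau^i}
+\frac1z\,\phi_i\star_\tau,\qquad
\nabla_{z\partial/\partial z}=z\frac{\partial}{\partial z}
-\frac1z\,\cE\star_\tau+\mu
\]
and the pairing $P(s,s')=(s(-z),s'(z))$. Here
$\tau=\sum\tau^i\phi_i\in H^*_{\rm CR}(\X)$, $\cE$ is the Euler vector
field and $\mu$ is the grading operator. We write $\overline{\QDM}_\T(\X)$
for the $z$-adic completion of the equivariant version, which carries a
grading in place of $\nabla_{z\partial/\partial z}$. For compact $\X$, the
$\hG$-integral structure \cite[Definition~2.9]{Ir09} attaches a flat
section $\fs_V$ to each class $V$ in the topological $K$-group $K(\X)$.

\subsection{Toric wall-crossings}
If $\X_+$ and $\X_-$ differ by one GIT wall-crossing, their mirror maps
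$\mir_\pm$ are defined near two points of a common toric stack $\cM$. These
points are joined by a toric curve, whose open orbit we denote by
$\cC^\times$ (see Section~\ref{subsec:base}).

\begin{Theorem}[{\cite[Theorems 1.1 and 5.16]{Ir20}}]\label{thm:formal}
Let $\X_+\dashrightarrow\X_-$ be a single wall-crossing between toric
stacks with $K_{\X_+}>K_{\X_-}$. On an open neighbourhood of
$\cC^\times\times\{0\}$ in $\cM\times\Lie\T$ there is an isomorphism
\[
\mir_+^*\overline{\QDM}_\T(\X_+)\cong
\mir_-^*\overline{\QDM}_\T(\X_-)\oplus\sR,
\]
where $\sR$ is a locally free $\cO^{\rm an}[\![z]\!]$-module with a flat
connection, a grading and a pairing. The isomorphism respects the gradings
and the pairings. It respects the connections up to a scalar one-form,
linear in the equivariant parameters, which records the choice of
equivariant lifts of divisor classes.
\end{Theorem}

Neither compactness nor positivity is assumed, and non-semisimple points
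are included. The original proof constructs an analytic Brieskorn module,
shows that it is locally free, identifies its completion with the formal
mirror, and splits it by separating the sheets of a finite map
\cite[Sections 4.3, 4.4, 5.2--5.4]{Ir20}. We compare the two quantum
D-modules directly. They are generated by the same monomials, and a degree
count shows that every relation on $\X_+$ also holds on $\X_-$. The
resulting surjection is split by an eigenspace decomposition.

\subsection{Analytic lift and Orlov's decomposition}
Let $\varphi\colon\X_+\to\X_-$ be the blowup of a toric substack $Z$ with
positive integer weights $k_b$, and suppose that $J=\sum k_b-1>0$. Root
constructions along toric divisors are allowed. Let $i\colon E\to\X_+$ be
the exceptional divisor, and set
$K(Z)_k=\cO(-kE)\otimes i_*(\varphi|_E)^*K(Z)$.

\begin{Theorem}[{\cite[Theorems 1.3 and 7.33]{Ir20}}]\label{thm:orlov}
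Assume that $\X_\pm$ are compact and weak Fano, and that the fan lattice
of $\X_-$ is generated by its elements in the fan polytope. Let
$0\le h\le J$. After analytic continuation from the large radius limits,
there are an open set $W\subset H^*_{\rm CR}(\X_+)$, a submersion
$f\colon W\to H^*_{\rm CR}(\X_-)$, a sector
$\cI=\{|\arg z|<\frac\pi2+\epsilon\}$ and a decomposition
\[
\QDM(\X_+)\cong\sR_{-h}\oplus\dots\oplus\sR_{-1}\oplus f^*\QDM(\X_-)
\oplus\sR_0\oplus\dots\oplus\sR_{J-h-1}
\]
over $W\times\cI$ which induces, through the $\hG$-integral structures,
the semiorthogonal decomposition
\begin{equation}\label{eq:sod}
K(\X_+)=K(Z)_{-h}\oplus\dots\oplus K(Z)_{-1}\oplus\varphi^*K(\X_-)
\oplus K(Z)_0\oplus\dots\oplus K(Z)_{J-h-1}.
\end{equation}
More precisely, the eigenvalues of $\cE\star_\tau$ have distinct imaginary
parts for $\tau\in W$. When they are ordered by decreasing imaginary part,
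the asymptotic basis of $\X_+$ consists of sections $\fs_V$, with $V$
running successively through bases of the summands of \eqref{eq:sod}. The
basis of $\varphi^*K(\X_-)$ is $\{\varphi^*V_i\}$, where $\{\fs_{V_i}\}$
is the asymptotic basis of $\X_-$ at $f(\tau)$, and the corresponding
eigenvalues agree.
\end{Theorem}

Asymptotic bases are recalled in Section~\ref{subsec:asymptotic}. We also
recover the statement that the lift of the inclusion in
Theorem~\ref{thm:formal} is $\varphi^*$ on an explicit locus
\cite[Theorem~7.25]{Ir20}; see Corollary~\ref{cor:locus}.

The original proof first counts the critical points of the mirror that
belong to $\X_-$, using the machinery behind Theorem~\ref{thm:formal}. It
then embeds one local system of Lefschetz thimbles into the other, which
requires transversality at infinity and the curve selection lemma
\cite[Theorem~7.22, Appendix~B]{Ir20}. Orlov's decomposition comes last.
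We make two changes.
\begin{enumerate}
\item We take homology relative to the preimage of an \emph{open set},
instead of a fibre. A compact relative cycle then stays a relative cycle
when the potential is perturbed, so the embedding sends a chain to itself.
\item We reverse the order. Orlov's decomposition is obtained first, from
one explicit chain, and the number of critical points is read off from the
ranks of the $K$-groups.
\end{enumerate}
The proof therefore needs neither Theorem~\ref{thm:formal} nor a partial
compactification of the total space of the mirror.

\subsection{Related works}
The closest work is \cite{Ir20}, and we keep several of its ideas. These
are the use of the Euler flow to reach $\cC^\times$, the picture of the
critical values as a central cluster with $J$ satellites, the generation
of the summands of \eqref{eq:sod} by monodromy from the positive real
cycle, the relation \eqref{eq:koszul}, and the concluding arguments by
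isomonodromic deformation and mutation. The estimate in
Lemma~\ref{lem:values} adapts the usual proof of non-degeneracy near the
large radius limit \cite[Lemma~3.8]{Ir09}. Lemma~\ref{lem:split} is the
classical splitting lemma for irregular connections \cite[Section~11]{Wa};
see \cite{HYZZ} for its role in quantum cohomology.

Earlier results on toric wall-crossings are due to Gonz\'alez--Woodward
\cite{GW} and Acosta--Shoemaker \cite{AS}. For smooth projective
varieties, Iritani \cite{Ir23} and Gu--Yu--Yu \cite{GYY} proved
non-equivariant formal decompositions under blowups and simple GIT
wall-crossings. They too use the grading to control power series along the
extremal curve, as we do in Lemma~\ref{lem:Phi}. Shen--Shoemaker \cite{SS}
related Orlov's decomposition to the asymptotics of flat sections on the
extremal curve, and Hu--Ke--Li--Su \cite{HKLS} used the monodromy of
$\fs_\cO$ to prove Gamma conjecture~II for del Pezzo surfaces. We know of
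no proof of either theorem in the above generality other than that of
\cite{Ir20}. That paper also deduces an all-genus statement from the
formal decomposition and the Givental--Teleman formula; we do not revisit
this deduction.

Sections~\ref{sec:prelim} and~\ref{sec:mirror} collect background.
Theorem~\ref{thm:formal} is proved in Section~\ref{sec:wall} and
Theorem~\ref{thm:orlov} in Section~\ref{sec:blowup}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Toric data}
Let $\bN$ be a finitely generated abelian group of rank $n$, let
$S\subset\bN$ be a finite generating set, and put
$\LL=\Ker(\Z^S\to\bN)$. We write $e_b$, $b\in S$, for the basis of $\Z^S$,
and $\deg\lambda=\sum_b\lambda_b$ for $\lambda\in\R^S$. An element of
$\bN$ and its image in $\bN_\R$ are denoted by the same letter.

Let $\Pi\subset\bN_\R$ be the cone spanned by $S$. A toric stack $\X$ is
given by a simplicial fan with support $\Pi$ that admits a strictly convex
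piecewise linear function, together with a choice of an element of $S$ on
each ray \cite{BCS}. We call $I\subset S$ a \emph{face} if it is the set
of chosen vectors of one cone. For $v\in\Pi$, let
$\Psi(v)\in\R_{\ge0}^S$ be the unique vector supported on a face with
$\sum\Psi_b(v)b=v$, and put $|v|=\deg\Psi(v)$. The extended Mori cone
$\NE\subset\LL_\R$ is generated by the vectors whose negative entries are
indexed by a face. It is strictly convex, and by definition
\begin{equation}\label{eq:NE}
\textstyle a-\Psi\big(\sum_b a_bb\big)\in\NE
\qquad\text{for all }a\in\R_{\ge0}^S.
\end{equation}
Each $\xi\in\LL^\star=\Hom(\LL,\Z)$ defines a line bundle $L_\xi$. These
line bundles generate the $K$-groups of $\X$ and of its closed toric
substacks \cite{BH}.

The mirror of $\X$ is the family of functions
\[
F_q=\sum_{b\in S}u_b\quad\text{on}\quad
Y_q=\{u\in(\C^\times)^S: u^\lambda=q^\lambda\text{ for all }\lambda\in\LL\},
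\qquad q\in\Hom(\LL,\C^\times).
\]
The fibre $Y_q$ is a coset of $\Hom(\bN,\C^\times)$. It has torus
co-ordinates $x_1,\dots,x_n$ and the volume form
$\omega=|\bN_{\rm tor}|^{-1}\bigwedge_i d\log x_i$. A point $u$ is
critical exactly when $\sum u_bb=0$ in $\bN_\C$, that is, when
$u\in\LL_\C$. The \emph{Euler flow} $u\mapsto su$,
$q^\lambda\mapsto s^{\deg\lambda}q^\lambda$ multiplies critical values
by~$s$. It acts with weight one on $\Lie\T$ and on $z$.

Two toric stacks $\X_\pm$ with the same $S$ differ by a single
wall-crossing when the cones dual to $\NE_\pm$ are adjacent along a facet.
Equivalently, there is a primitive $\kappa\in\LL$ such that $\pm\kappa$
spans an extremal ray of $\NE_\pm$ and
\[
\NE_0:=\NE_++\R\kappa=\NE_-+\R\kappa .
\]
The condition $K_{\X_+}>K_{\X_-}$ means that $J:=\deg\kappa>0$. The only
line in $\NE_0$ is $\R\kappa$, so \eqref{eq:NE} gives
\begin{equation}\label{eq:Psi}
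\Psi_-(v)-\Psi_+(v)\in\NE_+\cap(-\NE_-)=\R_{\ge0}\,\kappa .
\end{equation}

\subsection{Asymptotic bases}\label{subsec:asymptotic}
Near a semisimple point of quantum cohomology, the eigenvalues
$\bu_1,\dots,\bu_N$ of $\cE\star_\tau$ are co-ordinates, called canonical
co-ordinates. Let $\psi_i$ be the corresponding idempotents, rescaled to
have norm one. A phase $\vartheta$ is \emph{admissible} if
$e^{\iu\vartheta}$ is parallel to no non-zero difference $\bu_i-\bu_j$. We
use three standard facts \cite[Lecture~4]{Du},
\cite[Sections 2.5, 2.6, 4.2]{GGI}.
\begin{itemize}
\item[(F1)] For admissible $\vartheta$ there are unique flat sections
$y_i$ such that $e^{\bu_i/z}y_i$ has an asymptotic expansion with leading
term $\psi_i$ on a sector $|\arg z-\vartheta|<\frac\pi2+\epsilon$,
uniformly near the given point. They form the \emph{asymptotic basis},
which is defined up to signs. Over this sector, the frame
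$\{e^{\bu_i/z}y_i\}$ identifies $\QDM(\X)$ with the sum of the rank one
connections $d+d(\bu_i/z)$.
\item[(F2)] If the $\bu_i$ are distinct, the Frobenius manifold continues
analytically along any path in the universal cover of the configuration
space of $N$ points of $\C$ that avoids a certain analytic hypersurface.
\item[(F3)] The asymptotic basis is semiorthogonal for the pairing
$(y(e^{-\pi\iu}z),y'(z))$, which is the Euler pairing on the sections
$\fs_V$. As the point and the phase vary, the basis is constant until some
$\bu_j$ crosses a ray $\bu_i+\R_{>0}e^{\iu\vartheta}$. Then $y_i$ is
replaced by its \emph{mutation} $y_i+cy_j$, where $c$ is determined by
semiorthogonality.
\end{itemize}

\section{Mirror symmetry}\label{sec:mirror}

In this section we state the two mirror theorems that we use. Each concerns
one toric stack.

\subsection{The equivariant mirror isomorphism}
Let $\OO\subset\Q^S\oplus\bN$ be the group generated by $(e_b,b)$,
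$b\in S$, and $(\Psi(v),v)$, $v\in\bN\cap\Pi$. Denote the corresponding
monomials in $\C[\OO]$ by $u_b$ and $w_v$. Put
$\Lambda=\{\lambda:(\lambda,0)\in\OO\}\subset\LL_\Q$, with monomials
$q^\lambda$. We have
\begin{equation}\label{eq:product}
u_bw_v=q^{\,e_b+\Psi(v)-\Psi(v+b)}\,w_{v+b},
\end{equation}
and the exponent lies in $\NE$ by \eqref{eq:NE}. Hence the commuting
operators $\sD_b=zu_b\partial/\partial u_b+u_b$ act on
\[
\cB=\bigoplus_{v\in\bN\cap\Pi}\C[z][\Lambda\cap\NE]\,w_v .
\]
An equivariant parameter $\chi\in\Hom(\bN,\C)$ acts by
$\sum_b\chi(b)\sD_b$, which commutes with every $q^\lambda$. We grade
$\cB$ by $\deg z=1$, $\deg w_v=|v|$ and $\deg q^\lambda=\deg\lambda$. The
finite group $G=\Hom(\OO/\Z^S,\C^\times)=\Hom(\Lambda/\LL,\C^\times)$ acts
on $\cB$ and on $M=\Spec\C[\Lambda\cap\NE]$.

Let $\mathfrak m$ be the ideal of the origin of $M$, and let $\partial_b$
be the vector field with $\partial_bq^\lambda=\lambda_bq^\lambda$. On
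$\sQ=\mir^*\overline{\QDM}_\T(\X)$ we set
$\sD_b=z\nabla_{\partial_b}+\chi_b$, where $\chi_b$ is the linear form on
$\Lie\T$ determined by the chosen equivariant lifts of divisor classes. A
bar over an operator denotes its reduction modulo $z$.

Let $p\in Y_q$ be a non-degenerate critical point of
$F_\T=F_q-\sum\chi_i\log x_i$. For $a\in\cB$, let
$\Asym_p(a)\in\C[\![z]\!]$ be the formal stationary phase expansion of
$\int e^{F_\T/z}a\,\omega$ at $p$, divided by
$(-2\pi z)^{n/2}e^{F_\T(p)/z}$. Its definition does not involve the fan.

\begin{Theorem}[{Coates--Corti--Iritani--Tseng
\cite[4.26, 4.28, 6.2, 6.7, 6.11, 7.2, 7.3]{CCIT20}}]\label{thm:CCIT}
The equivariant quantum product converges near the large radius limit, and
the following hold.
\begin{itemize}
\item[(a)] The $\mathfrak m$-adic completion $\widehat\cB$ is free of rank
$N$ over $\C[z,\chi][\![\Lambda\cap\NE]\!]$, with a basis
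$\beta_1,\dots,\beta_N$ chosen among the $w_v$.
\item[(b)] The mirror map is holomorphic on a neighbourhood $U$ of the
origin in $M\times\Lie\T$ that is invariant under $G$ and the Euler flow.
There is a $\C[z,\chi][\Lambda\cap\NE]$-linear map
$\Theta\colon\cB\to\Gamma(U,\sQ)$ commuting with the $\sD_b$, with $G$ and
with the grading. The $\Theta(\beta_i)$ form a frame of $\sQ$. If
$a=\sum c_i\beta_i$ in $\widehat\cB$ with $a\in\cB$, then
$c_i\in\cO^{\rm an}(U)[\![z]\!]$ and $\Theta(a)=\sum c_i\Theta(\beta_i)$.
\item[(c)] Near a generic point of $U$, the joint eigenvalues of
$(\bar\sD_b)_{b\in S}$ on $\sQ/z\sQ$ are $N$ distinct non-degenerate
critical points $p\in(\C^\times)^S$ of $F_\T$. There is an isometry
$\Asym\colon\sQ\to\bigoplus_p\cO^{\rm an}[\![z]\!]$, for the pairing
$\sum_pg_p(-z)g'_p(z)$ on the target, which sends $\Theta(a)$ to
$(\Asym_p(a))_p$ and turns $\sD_b$ into the diagonal operator
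$z\partial_b+u_b(p)$.
\end{itemize}
\end{Theorem}

\begin{Remark}
This wording differs from that of \cite{CCIT20} in three respects. First,
convergence is stated there for the $\Theta(\beta_i)$. We choose the basis
to contain all $w_v$ with $\Psi(v)\in[0,1)^S$. The other $w_v$ arise from
these by the rule $w_{v+b}=(\sD_b-z\Psi_b(v))w_v$, valid when
$\Psi(v+b)=\Psi(v)+e_b$, so all $\Theta(w_v)$ converge on the same
neighbourhood. Second, $U$ can be taken invariant because a homogeneous
power series that converges absolutely at a point does so along its Euler
orbit. Third, the identity
$P(\Theta a,\Theta a')=\sum_p\Asym_p(a)|_{z\to-z}\Asym_p(a')$ is stated
there for formal series. Each $z$-coefficient of the right side is a trace
in the algebra $\widehat\cB/z\widehat\cB$ with the Hessian inverted. The
structure constants of this algebra converge by (b), so the identity holds
between meromorphic functions on $U$. Since $P$ is non-degenerate, it
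defines the isometry in (c).
\end{Remark}

\subsection{The integral structure}
For the rest of this section $\X$ is compact and weak Fano, so that
$|\cdot|$ is convex, and $|b|\le1$ for all $b\in S$. Then
\begin{equation}\label{eq:deg}
\deg\ge0\quad\text{on }\NE.
\end{equation}
Indeed, if a linear form $l$ agrees with $|\cdot|$ on a maximal cone, then
$\deg\lambda=\sum\lambda_b(1-l(b))$ for $\lambda\in\LL_\R$. The numbers
$1-l(b)$ are non-negative and vanish on the face of that cone.

We set $\chi=0$, and call $q$ \emph{positive} if
$q\in\Hom(\LL,\R_{>0})$. In that case put $\Gamma_\R=Y_q\cap\R_{>0}^S$.

\begin{Theorem}[{Iritani
\cite[3.8--3.12, 4.8, 4.11, 4.14, Section~4.3.1]{Ir09}}]\label{thm:int}
The origin of $\Spec\C[\LL\cap\NE]$ has a neighbourhood, invariant under
the Euler flow, whose intersection $\cV$ with $\Hom(\LL,\C^\times)$ has
the following properties.
\begin{itemize}
\item[(a)] For $q\in\cV$, the function $F_q$ has $N$ critical points
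counted with multiplicity, all non-degenerate for generic $q$. It
satisfies the Palais--Smale condition, and so is a locally trivial
fibration away from its critical values. The groups
$\Lef_q=H_n(Y_q,\{\operatorname{Re}F_q\gg0\};\Z)$ form a local system.
\item[(b)] The sections $\Theta(a)$ converge in $z$, and $\Theta$
identifies the Jacobian ring of $F_q$ and its residue pairing with the
quantum cohomology at $\mir(q)$ and its Poincar\'e pairing, taking
multiplication by $F_q$ to $\cE\star$. For positive $q$ there is a flat
isomorphism $\Lef_q\cong K(\X)$, $\Gamma\mapsto V(\Gamma)$, with
\[
(2\pi z)^{-n/2}\int_\Gamma e^{-F_q/z}w_v\,\omega
=P\big(\Theta(w_v),\fs_{V(\Gamma)}\big).
\]
It takes the intersection form, suitably signed, to the Euler pairing.
\item[(c)] We have $V(\Gamma_\R)=\cO$. The monodromy along the loop
$e^{2\pi\iu s\xi}q$, $0\le s\le1$, with $\xi\in\LL^\star$, is
multiplication by $L_\xi^{-1}$.
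\end{itemize}
\end{Theorem}

The mirror theorem assumed in \cite{Ir09} was proved in \cite{CCIT15}. We
identify $\Lef_q$ with $K(\X)$ for positive $q$.

For $A\subset\C$, let $\Lef_q(A)\subset\Lef_q$ consist of the classes
represented by chains in $F_q^{-1}(A)$. We use Picard--Lefschetz theory
\cite[Chapter~I]{AGV} in the following form. Cover the critical values by
disjoint discs $\Delta_j$. Join them, outside the discs, to a large
positive number by paths $\ell_j$ that meet only at that point, and
continue each $\ell_j$ along the real axis to $+\infty$. Then
\begin{equation}\label{eq:PL}
\Lef_q=\bigoplus_j\Lef_q(\Delta_j\cup\ell_j).
\end{equation}
The rank of the $j$th summand is the number of critical points over
$\Delta_j$. This summand is flat under deformations of
$(q,\Delta_j,\ell_j)$ in which no critical value meets
$\partial\Delta_j\cup\ell_j$.

\begin{Lemma}\label{lem:transport}
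For generic positive $q\in\cV$, the function $F_q$ has $N$ distinct
critical values. Join them to infinity by disjoint paths ending in
horizontal rays directed to the right, and let $V_i\in K(\X)$ be the
classes of the thimbles over these paths. Deform the paths and their
initial points, keeping them disjoint, into horizontal rays. If the motion
of the initial points avoids the hypersurface in {\rm(F2)}, then the
asymptotic basis of phase $0$ at the end of the motion is $\{\fs_{V_i}\}$.
\end{Lemma}

\begin{proof}
Along a branch $u(q)\in\LL_\C$ of critical points we have
$dF=\sum u_b\,d\log u_b=\langle u,d\log q\rangle$. A branch is thus
determined by the differential of its critical value, which proves the
first claim.

Let $\vartheta$ be admissible and $|\vartheta|<\frac\pi2$, and let
$\Gamma_i$ be the thimble over $\bu_i+\R_{\ge0}e^{\iu\vartheta}$. The ray
can be tilted slightly in either direction, so the stationary phase
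expansion of the integral in Theorem~\ref{thm:int}(b) holds for
$|\arg z-\vartheta|<\frac\pi2+\epsilon$. It shows that
$e^{\bu_i/z}\fs_{V(\Gamma_i)}\to\psi_i$. Hence the straight thimbles give
the asymptotic basis at $\mir(q)$.

Extend the deformation to an isotopy of $\C$, and turn the phase from
$\vartheta$ to $0$ at the same time. Pulling back the straight rays by the
isotopy gives a varying system of paths for the fixed function $F_q$. Its
thimbles change when a point crosses a ray. By the Picard--Lefschetz
formula the change is a mutation, and by Theorem~\ref{thm:int}(b) it is
the same mutation as in (F3). At the end of the motion the pulled-back
system is the given one.
\end{proof}

\section{Discrepant wall-crossings}\label{sec:wall}

In this section we prove Theorem~\ref{thm:formal}. Subscripts $\pm$ refer
to $\X_\pm$.

\subsection{The comparison map}\label{subsec:base}
Put $\Lambda_0=\Lambda_++\Lambda_-$, $M_0=\Spec\C[\Lambda_0\cap\NE_0]$ and
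$G_0=\Hom(\Lambda_0/\LL,\C^\times)$. By \eqref{eq:Psi}, $\Lambda_0$ is
generated by $\Lambda_\pm$ and a rational multiple of $\kappa$. So
$[M_0/G_0]$ is the open substack $\{q^{\pm\kappa}\ne0\}$ of
$[M_\pm/G_\pm]$. Gluing the two charts along it gives $\cM$; this is the
relevant open part of the secondary toric stack of \cite{Ir20}. We work
$G_0$-equivariantly on $M_0$, where $\cC^\times$ is the one-dimensional
torus on which $q^\lambda=0$ for all $\lambda\notin\Q\kappa$.

Since $\deg\kappa\ne0$, the curve $\cC^\times$ is one Euler orbit, and its
limit points are the origins of $M_\pm$. Both $\sQ_+$ and $\sQ_-$
therefore pull back to a connected invariant neighbourhood $U$ of
$\cC^\times\times\{0\}$ in $M_0\times\Lie\T$. By \eqref{eq:Psi}, $w_v^+$
and $w_v^-$ differ by a unit on $M_0$. Thus $\cB_+$ and $\cB_-$ pull back
to the same module $\cB_0$, with maps
$\Theta_\pm\colon\cB_0\to\Gamma(U,\sQ_\pm)$.

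\begin{Lemma}\label{lem:Phi}
There is a unique $\cO^{\rm an}_U[\![z]\!]$-linear map
$\Phi\colon\sQ_+\to\sQ_-$ with $\Phi\Theta_+=\Theta_-$. It is surjective,
and commutes with the $\sD_b$, with $G_0$ and with the grading.
\end{Lemma}

\begin{proof}
Let $\beta_i$ be the basis for $\X_+$, and define $\Phi$ by
$\Phi\Theta_+(\beta_i)=\Theta_-(\beta_i)$. Let $a\in\cB_+$ be homogeneous,
and write $a=\sum c_i\beta_i$ in $\widehat\cB_+$. We must show that
$s=\Theta_-(a)-\sum c_i\Theta_-(\beta_i)$ is zero.

Let $\mathfrak a\subset\C[\Lambda_+\cap\NE_+]$ be the ideal generated by
the $q^\lambda$ with $\lambda\notin\Q\kappa$, and fix $r\ge1$. The monoid
$\Lambda_+\cap\NE_+$ is finitely generated, so the exponents of the
monomials outside $\mathfrak a^r$ lie on finitely many half-lines
$\lambda+\R_{\ge0}\kappa$. Since $\deg\kappa>0$, only finitely many of
them have degree at most $\deg c_i$. As $c_i$ is homogeneous and $z$,
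$\chi$ have positive degree, the sum $c_i'$ of the terms of $c_i$ outside
$\mathfrak a^r$ is a polynomial.

Therefore $a-\sum c_i'\beta_i=\sum(c_i-c_i')\beta_i$ lies in $\cB_+$. Its
expansion involves only monomials $q^\lambda\in\mathfrak a^r$, so it lies
in $\mathfrak a^r\cB_+$. Applying $\Theta_-$, we find that every
$z$-coefficient of $s$ vanishes to order $r$ at each point of
$\cC^\times\times\{0\}$. As $r$ is arbitrary, $s=0$. The other assertions
hold because the image of $\Theta_\pm$ generates $\sQ_\pm$.
\end{proof}

\subsection{Decomposition by eigenvalues}
The joint eigenvalues of the $\bar\sD_b$ have weight one under the Euler
flow. So we can choose constants $\nu_b$ with $\sum\nu_bp_b\ne0$ for every
non-zero joint eigenvalue $p$ on $\sQ_+/z\sQ_+$ over
$\cC^\times\times\{0\}$. Put $\sD=\sum\nu_b\sD_b$. For small
$\epsilon>0$, the non-zero eigenvalues of $\bar\sD$ over this curve have
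modulus greater than $\epsilon|q^\kappa|^{1/J}$. Shrink $U$, keeping it
connected and invariant, so that no eigenvalue on $\sQ_\pm/z\sQ_\pm$ has
modulus equal to $\epsilon|q^\kappa|^{1/J}$. We call an eigenvalue
\emph{small} or \emph{large} according as it is below or above this bound.

All eigenvalues for $\sQ_-$ are small. Indeed, the non-leading
coefficients of the characteristic polynomial of $\bar\sD$ have positive
degree and are holomorphic at the origin of $M_-$. The co-ordinate of the
curve at that point has negative degree, so they vanish on
$\cC^\times\times\{0\}$.

\begin{Lemma}\label{lem:split}
There is a unique decomposition $\sQ_+=\sQ'\oplus\sR$ into $\sD$-stable
$\cO_U^{\rm an}[\![z]\!]$-submodules such that $\bar\sD$ has small
eigenvalues on $\sQ'/z\sQ'$ and large eigenvalues on $\sR/z\sR$.
Uniqueness holds on every open subset of $U$. Moreover $\Phi(\sR)=0$.
\end{Lemma}

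\begin{proof}
Let $\bar\pi$ be the spectral projector of $\bar\sD$ for the small
eigenvalues. Using a frame, lift it to an idempotent $\pi$ of $\sQ_+$. The
commutator $[\sD,\pi]$ is $\cO^{\rm an}[\![z]\!]$-linear and off-diagonal
with respect to $\pi$. Suppose that it equals $z^kA+O(z^{k+1})$ with
$k\ge1$. Conjugating $\pi$ by $1+z^kB$ replaces $A$ by
$A+[\bar\sD,[B,\bar\pi]]$. The two blocks of $\bar\sD$ have disjoint
spectra, so a unique off-diagonal $B$ makes this zero. Iterating gives an
idempotent that commutes with $\sD$.

A linear map commuting with $\sD$ between a module with small eigenvalues
and one with large eigenvalues is zero, since its leading coefficient in
$z$ intertwines endomorphisms with disjoint spectra. This gives both
uniqueness and $\Phi(\sR)=0$.
\end{proof}

\begin{Lemma}\label{lem:rank}
We have $\rank\sQ'\le N_-$.
\end{Lemma}

\begin{proof}
Let $H$ be the fibre of $\sQ'/z\sQ'$ at a point $(c,0)$ with
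$c\in\cC^\times$. Through $\Theta_+$ and the projection to $\sQ'$, it is a
quotient of $\cB_0$. The $u_b$ act on $H$ as the $\bar\sD_b$, which are
nilpotent by the choice of $\nu_b$, and each $\sum_b\chi(b)u_b$ acts by
zero.

Take $w_v$, $\Psi$ and $|v|$ with respect to $\X_-$. Let $H^{\ge d}$ be
spanned by the images of the $w_v$ with $|v|\ge d$. Since $w_v$ is
divisible by $\prod u_b^{\lfloor\Psi_b(v)\rfloor}$, nilpotence gives
$H^{\ge d}=0$ for large $d$. The exponent $\lambda\in\NE_-$ in
\eqref{eq:product} has degree $1+|v|-|v+b|$. If $\lambda\ne0$, then either
$q^\lambda(c)=0$, or $\lambda$ is a negative multiple of $\kappa$ and
$|v+b|>|v|+1$. So in the associated graded space of $H$, the relation
$\sum_b\chi(b)u_bw_v=0$ retains exactly its terms with $\lambda=0$. These
are the relations among the $w_v$ that define
$\cB_-/(\mathfrak m,z,\chi)\cB_-$. That space has dimension $N_-$ by
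Theorem~\ref{thm:CCIT}(a).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:formal}$]
The summands $\sQ'$ and $\sR$ are locally free. By Lemmas~\ref{lem:Phi}
and~\ref{lem:split}, the map $\Phi\colon\sQ'\to\sQ_-$ is surjective, so it
is an isomorphism by Lemma~\ref{lem:rank}. By uniqueness, the
decomposition is invariant under $G_0$ and the Euler flow. Hence it
descends to $\cM\times\Lie\T$ and respects the grading.

The remaining assertions are identities between meromorphic functions, so
we may check them near a generic point, in the trivializations of
Theorem~\ref{thm:CCIT}(c). By uniqueness, $\sQ'$ and $\sR$ are the sums
over the points $p$ for which $\sum\nu_bu_b(p)$ is small or large
respectively. They are therefore orthogonal and stable under every
$\sD_b$. Since $\Phi$ commutes with the $\sD_b$, the points $p$ for $\sQ'$
are those for $\sQ_-$. The identity $\Phi\Theta_+=\Theta_-$ now says that
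$\Phi$ is the co-ordinate projection, so it is an isometry on $\sQ'$.
Finally, $\Phi$ intertwines $z\nabla^+_{\partial_b}$ with
$z\nabla^-_{\partial_b}+\chi_b^--\chi_b^+$, which is the assertion about
the connections.
\end{proof}

\section{Functoriality under weighted blowups}\label{sec:blowup}

In this section we prove Theorem~\ref{thm:orlov}.
Section~\ref{sec:wall} is used only in Corollary~\ref{cor:locus}.

\subsection{Notation}
Choose a generating set $S'\subset\{v\in\bN:|v|_-\le1\}$ containing the
ray vectors of $\X_-$. Let $\LL'$ and $\NE'$ be the lattice and the cone
attached to $(\X_-,S')$. Let $\sigma$ be the face defining $Z$, and put
\[
\hb=\sum_{b\in\sigma}k_bb,\qquad S=S'\sqcup\{\hb\},\qquad
\kappa=\sum_{b\in\sigma}k_be_b-e_\hb .
\]
The fan of $\X_+$ is the star subdivision at $\hb$, and $\varphi$ is the
wall-crossing given by $\kappa$. We have $\LL=\LL'\oplus\Z\kappa$ and
$\NE_0=\NE'\oplus\R\kappa$. By \eqref{eq:Psi}, $|b|_+\le1$ for all
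$b\in S$. So Theorem~\ref{thm:int} applies to $(\X_+,S)$ and to
$(\X_-,S')$, with domains $\cV_+$ and $\cV_-$.

Write a point of $\Hom(\LL,\C^\times)$ as $(q,t)$, where
$q\in\Hom(\LL',\C^\times)$ and $t$ is the value on $-\kappa$. Eliminating
$u_\hb=t\prod_{b\in\sigma}u_b^{k_b}$, the mirror of $\X_+$ becomes
\[
F_{q,t}=\sum_{b\in S'}u_b+t\prod_{b\in\sigma}u_b^{k_b}
\qquad\text{on }Y_q\subset(\C^\times)^{S'},
\]
and $F_{q,0}$ is the mirror of $\X_-$. We write $\Lef_{q,t}$ and
$\Lef_{q,0}$ for the two local systems.

In homogeneous co-ordinates, $\varphi$ multiplies the $b$th co-ordinate by
the $k_b$th power of the $\hb$th. Thus $\varphi^*L_\xi$ is the line bundle
of the extension of $\xi\in(\LL')^\star$ that vanishes on $\kappa$. By
Theorem~\ref{thm:int}(c), the loop $\xi$ in $q$ acts on $\Lef_{q,t}$ as
$\varphi^*L_\xi^{-1}$, and the positive loop in $t$ acts as
$\eta:=[\cO(-E)]$.

Let $\DD\subset\cV_-$ be the set of $q$ with $|q^\lambda|<\delta$ for
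$\lambda$ in a fixed finite set of non-zero generators of
$\LL'\cap\NE'$. We write $q\to0$ if these $q^\lambda$ tend to zero. For
$|t|=1$ and $q\to0$,
\begin{equation}\label{eq:limit}
|u^\lambda|=1\ \text{ for }\lambda\in\R\kappa,\qquad
|u^\lambda|\to0\ \text{ for }\lambda\in\NE_0\setminus\R\kappa .
\end{equation}
So $(q,t)$ approaches a circle on an Euler orbit that tends to the origin
for $\X_+$, and $\DD\times\{|t|=1\}\subset\cV_+$ for small $\delta$. For
$0<t\le1$, the Euler flow with $s=t^{1/J}$ maps $\DD\times\{t\}$ into
$\DD\times\{1\}$, by \eqref{eq:deg}. Statements about $t=1$ therefore
apply to $0<t\le1$, with the plane of values dilated by $t^{-1/J}$.

\subsection{Critical values and compact chains}
Put $\varrho=J\prod_{b\in\sigma}k_b^{-k_b/J}$.

\begin{Lemma}\label{lem:values}
Let $\varepsilon>0$. If $\delta$ is small, then for $q\in\DD$ and $|t|=1$
every critical value of $F_{q,t}$ lies within $\varepsilon$ of $0$ or of a
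root of $\bu^J=-\varrho^J/t$.
\end{Lemma}

\begin{proof}
Take a sequence of critical points $u\in\LL_\C$ with $q\to0$ and $t$
convergent. We pass to subsequences freely. Put $m=\max_{b\in S}|u_b|$.
For $I\subset S$, let
$\lambda_\pm=\sum_{b\in I}e_b-\Psi_\pm(\sum_{b\in I}b)\in\NE_\pm$. Then
\begin{equation}\label{eq:estimate}
\prod_{b\in I}|u_b|\le|u^{\lambda_\pm}|\;m^{\#I-\deg\lambda_\pm},
\qquad \#I-\deg\lambda_\pm\ge0 .
\end{equation}

Suppose that $m\to\infty$, and let $I\ne\varnothing$ be the support of
$\lim u/m\in\LL_\C$. By \eqref{eq:estimate},
$|u^{\lambda_+}|m^{-\deg\lambda_+}$ does not tend to zero. By
\eqref{eq:deg}, \eqref{eq:limit} and $\deg\kappa>0$, this forces
$\lambda_+=0$. Then $I$ is a face for $\X_+$. This is impossible, because
$I$ is linearly dependent.

So we may assume that $u\to p\in\LL_\C$. Let $I$ be the support of $p$. By
\eqref{eq:estimate} and \eqref{eq:limit}, $\lambda_-\in\R\kappa$. Its
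$\hb$th entry shows that $\lambda_-=0$ if $\hb\notin I$, and that
$\lambda_-=-\kappa$ otherwise. In the first case $I$ is a face for $\X_-$.
In the second case $(I\setminus\{\hb\})\cup\sigma$ is a face for $\X_-$.
In both cases the relation $p+p_\hb\kappa$ is supported on a face, so it
is zero. Thus $p=c\kappa$ for some $c\in\C$. The identity
$u_\hb=t\prod u_b^{k_b}$ gives $-c=t\,c^{J+1}\prod k_b^{k_b}$ in the
limit, and the critical value tends to $Jc$.
\end{proof}

The next observation replaces all analysis of the potential at infinity.
Chains are finite singular chains, and nearby fibres $Y_q$ are identified
by translation.

\begin{Lemma}\label{lem:chain}
Let $F$ be a member of either mirror family, with homology group $\Lef$.
Let $\Omega\subset\C$ be a simply connected domain that contains all large
positive numbers and has no critical value of $F$ in its closure. Then
$H_n(Y_q,F^{-1}\Omega)\cong\Lef$ canonically. If $\gamma$ is a chain with
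$F(\partial\gamma)\subset\Omega$, its class $[\gamma]_\Omega\in\Lef$ is
defined for all nearby members of the family, and is flat.
\end{Lemma}

\begin{proof}
Let $\Delta\subset\Omega$ be a small disc about a large positive number.
Since $F$ is a trivial fibration over $\Omega$ and over a right
half-plane, both groups are isomorphic to $H_n(Y_q,F^{-1}\Delta)$. Thus
$[\gamma]_\Omega$ is the class of a chain $\gamma'$ with
$F(\partial\gamma')\subset\Delta$, such that $\gamma-\gamma'$ is a
boundary plus a chain lying over $\Omega$. Chains are compact, so these
conditions persist when $F$ is perturbed. The class of the fixed chain
$\gamma'$ is flat by the definition of the local system.
\end{proof}

\subsection{Orlov's decomposition in the mirror}
Put $\Omega_r=\{\bu:|\bu|>r,\ |\arg\bu|<\frac{\pi}{2J}\}$. Fix
$\rho\in(0,1)$ so small that the disc $|\bu-\rho|\le\rho^2$ lies in
$\Omega_{\rho/2}\cap\{|\bu|<\varrho/2\}$. Then take $\varepsilon$ much
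smaller than $\rho$, and $\delta$ as in Lemma~\ref{lem:values}.

Let $\Delta_{\rm c}$ be the disc of radius $\varepsilon$ about $0$. For
$|\theta|<2\pi$, let $\Delta_\theta$ be the disc of radius $\varepsilon$
about $\varrho e^{\iu\theta}$. It is one of the $J$ outer discs of
Lemma~\ref{lem:values}, the \emph{satellites}, when $t$ equals
$t(\theta)=e^{\iu(\pi-J\theta)}$. Let $\ell_\theta$ be the spiral
$s\varrho e^{\iu(2-s)\theta}$, $1\le s\le2$, followed by
$[2\varrho,\infty)$. Put $\theta_k=-(2k+1)\pi/J$ for $-J\le k<J$. Then
$t(\theta_k)=1$, and $t(\theta)$ makes one positive turn as $\theta$ goes
from $\theta_k$ to $\theta_{k+1}$. For positive $q\in\DD$, define
subgroups of $K(\X_+)$ by
\[
K^{\rm c}=\Lef_{q,1}\big(\Delta_{\rm c}\cup[0,\infty)\big),\qquad
K^{(k)}=\Lef_{q,1}(\Delta_{\theta_k}\cup\ell_{\theta_k}).
\]
For $-h\le k<J-h$ the paths $\ell_{\theta_k}$ and the positive axis are
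disjoint until they reach $2\varrho$. So \eqref{eq:PL} gives
\begin{equation}\label{eq:clusters}
K(\X_+)=K^{(-h)}\oplus\dots\oplus K^{(-1)}\oplus K^{\rm c}
\oplus K^{(0)}\oplus\dots\oplus K^{(J-h-1)},
\end{equation}
where the summands are listed as their paths arrive, from top to bottom.

\begin{Proposition}\label{prop:orlov}
We have $K^{\rm c}=\varphi^*K(\X_-)$ and $K^{(k)}=K(Z)_k$.
\end{Proposition}

\begin{proof}
\emph{Step 1: monodromy.} The discs and paths do not depend on $q\in\DD$.
Hence $K^{\rm c}$ and $K^{(k)}$ are invariant under all $\varphi^*L_\xi$,
and so are modules over $\varphi^*K(\X_-)$. Moving $\theta$ from
$\theta_k$ to $\theta_{k+1}$ gives $K^{(k+1)}=\eta K^{(k)}$. Since
$F_{q,1}>0$ on $\Gamma_\R$, we have $1=[\Gamma_\R]\in K^{\rm c}$.
Therefore $\varphi^*K(\X_-)\subset K^{\rm c}$.

\emph{Step 2: $1-\eta\in K^{(0)}$.} Let
$\gamma=\Gamma_\R\cap\{F_{q,0}\le\rho\}$. It is compact and convex in
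logarithmic co-ordinates. It has interior points, because the minimum of
$F_{q,1}$ on $\Gamma_\R$ is a critical value and so lies in
$\Delta_{\rm c}$. On $\gamma$ we have $0<u_b\le\rho$ for all $b\in S'$.
Hence
\[
|F_{q,t}-\rho|\le\rho^{J+1}\le\rho^2\quad\text{on }\partial\gamma,
\qquad\text{for all }|t|=1 .
\]
Let $\Omega=\Omega_{\rho/2}$. Let $\Omega^\pm$ be obtained from $\Omega$
by removing the closed $2\varepsilon$-neighbourhood of the arc
$\{\varrho e^{\iu\theta}:0\le\pm\theta\le\pi/J\}$. This is a slit running
from one side of $\Omega$ to the real axis, so $\Omega^\pm$ is simply
connected. For $0\le\pm\theta\le\pi/J$, its closure contains no critical
value of $F_{q,t(\theta)}$. By Lemma~\ref{lem:chain},
$\alpha^\pm=[\gamma]_{\Omega^\pm}$ is a flat section over this interval of
$\theta$.

At $\theta=\pm\pi/J$ we have $t=1$. Then $\overline\Omega$ contains no
critical value and $\Gamma_\R\setminus\gamma$ lies over $\Omega$, so
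$\alpha^\pm=[\gamma]_\Omega=[\Gamma_\R]=1$. At $\theta=0$, the classes
$\alpha^+$ and $\alpha^-$ have the same image in
$H_n(Y_q,F_{q,-1}^{-1}\Omega)$, namely the class of $\gamma$. By the exact
sequence of a triple, $\alpha^+-\alpha^-\in\Lef_{q,-1}(\Omega)$. This
group equals $\Lef_{q,-1}(\Delta_0\cup\ell_0)$, since all critical values
in $\Omega$ lie in $\Delta_0$. Now transport to $\theta=-\pi/J$. The class
$\alpha^-$ becomes $1$, while $\alpha^+$ has made a full turn in $t$ and
becomes $\eta$. So $\eta-1\in K^{(0)}$.

\emph{Step 3: generation.} The restriction $K(\X_-)\to K(Z)$ is
surjective, so the projection formula gives
$K(Z)_k=\eta^k(1-\eta)\varphi^*K(\X_-)$. By Steps 1 and 2,
$K(Z)_k\subset K^{(k)}$. For $b\in\sigma$, let $\eta_b\in K(\X_-)$ be the
class of the ideal sheaf of the $b$th toric divisor. On $\X_+$, the zero
locus of the $b$th co-ordinate has ideal sheaf of class
$\eta^{-k_b}\varphi^*\eta_b$, and these loci have no common point. Their
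Koszul complex gives
\begin{equation}\label{eq:koszul}
\prod_{b\in\sigma}\big(\eta^{k_b}-\varphi^*\eta_b\big)=0 .
\end{equation}
This is a monic equation for $\eta$ of degree $J+1$ with invertible
constant term. Hence $K(\X_+)=\varphi^*K(\X_-)[\eta^{\pm1}]$ is spanned
over $\varphi^*K(\X_-)$ by $\eta^{-h},\dots,\eta^{J-h}$, or equivalently
by $1$ and the $\eta^k(1-\eta)$ with $-h\le k<J-h$. So we have found
subgroups of the summands of \eqref{eq:clusters} that together generate
$K(\X_+)$. Each of them must be the whole summand.
\end{proof}

\subsection{Functoriality}
Let $\DD_1\subset\DD$ be compact and invariant under $\Hom(\LL',S^1)$.
Choose $r$ greater than the modulus of every critical value of $F_{q,0}$
with $q\in\DD_1$. By conservation of the Milnor number, the $N_-$ critical
points of $F_{q,0}$ persist as critical points of $F_{q,t}$ for
$0<t\le t_0$, with values in $|\bu|<r$. We call them \emph{bounded}. For
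small $t_0$ their values lie in $t^{-1/J}\Delta_{\rm c}$. By
Proposition~\ref{prop:orlov}, the number of critical points over this disc
is $\rank K^{\rm c}\le\rank K(\X_-)=N_-$. So every other critical value
lies in a satellite $t^{-1/J}\Delta_{\theta_k}$. In particular,
\begin{equation}\label{eq:free}
\text{$\overline{\Omega_r}$ contains no critical value of $F_{q,t}$ for
$q\in\DD_1$ and $0\le t\le t_0$.}
\end{equation}

\begin{Proposition}\label{prop:pullback}
Let $q\in\DD_1$ be positive, and let $\gamma$ be a chain with
$F_{q,0}(\partial\gamma)\subset\Omega_r$ and class
$V\in\Lef_{q,0}=K(\X_-)$. For small $t>0$, the class of the same chain in
$\Lef_{q,t}=K(\X_+)$ is $\varphi^*V$.
\end{Proposition}

\begin{proof}
For any $q\in\DD_1$, define $\iota\colon\Lef_{q,0}\to\Lef_{q,t_0}$ as
follows. Write a class as $[\gamma]_{\Omega_r}$, take the class
$[\gamma]_{\Omega_r}\in\Lef_{q,t}$ for small $t>0$, and transport it along
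$(0,t_0]$. This makes sense by \eqref{eq:free} and Lemma~\ref{lem:chain}.
A relative homology between two choices of $\gamma$ is compact, so it
remains one for small $t$; hence $\iota$ is well defined. The same chain
serves for all nearby $q$, so $\iota$ is flat in $q$. It therefore
intertwines $L_\xi$ with $\varphi^*L_\xi$. Taking
$\gamma=\Gamma_\R\cap\{F_{q,0}\le2r\}$ gives $\iota(1)=1$. As line bundles
generate $K(\X_-)$, we obtain $\iota=\varphi^*$.
\end{proof}

\subsection{The sectorial decomposition}
\begin{proof}[Proof of Theorem~$\ref{thm:orlov}$]
Take a generic positive $q\in\DD$. Choose paths for $F_{q,0}$ as in
Lemma~\ref{lem:transport}, running horizontally and close to the positive
axis outside $|\bu|<r$. Their thimbles form a basis $V_1,\dots,V_{N_-}$ of
$K(\X_-)$. Truncated over points of $\Omega_r$, the thimbles are compact
discs, so they deform continuously with $t$ near $t=0$. By
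Proposition~\ref{prop:pullback}, for small $t>0$ the thimbles of $F_{q,t}$
over the slightly moved paths have classes $\varphi^*V_i$.

Fix such a $t$ for which the $N_+$ critical values of $F_{q,t}$ are
distinct. For $-h\le k<J-h$, lead the critical values in the satellite
$t^{-1/J}\Delta_{\theta_k}$ to infinity by disjoint paths, first inside
the satellite and then alongside $t^{-1/J}\ell_{\theta_k}$. We obtain
$N_+$ disjoint paths whose horizontal ends are ordered as in
\eqref{eq:clusters}. By Proposition~\ref{prop:orlov}, the thimbles of the
$k$th group form a basis of $K(Z)_k$.

Now slide each critical value along its path until only a horizontal ray
remains. This is a motion of $N_+$ distinct points. Its restriction to the
bounded critical values, preceded by their short motion from $0$ to $t$,
is a motion of $N_-$ points starting at the critical values of $F_{q,0}$.
The map between configuration spaces that forgets points is a submersion,
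so after a small perturbation both motions avoid the hypersurfaces in
(F2). We continue $\QDM(\X_+)$ and $\QDM(\X_-)$ first along the positive
loci to $\mir_+(q,t)$ and $\mir_-(q,0)$, and then along these motions, to
points $\tau_+$ and $\tau_-$.

On a small neighbourhood $W$ of $\tau_+$, define $f$ in canonical
co-ordinates by keeping those that come from the bounded critical values.
It is a submersion with $f(\tau_+)=\tau_-$. By Lemma~\ref{lem:transport},
the asymptotic basis of phase $0$ at $\tau_-$ is $\{\fs_{V_i}\}$. At
$\tau_+$ it consists of the $\fs_{\varphi^*V_i}$ and of the sections given
by our bases of the $K(Z)_k$, in the stated order. In particular
\eqref{eq:sod} is semiorthogonal. By (F1), the assignment
\[
e^{\bu_i/z}\fs_{V_i}\longmapsto e^{\bu_i/z}\fs_{\varphi^*V_i}
\]
embeds $f^*\QDM(\X_-)$ as a direct summand of $\QDM(\X_+)$ over
$W\times\cI$. We take $\sR_k$ to be the sum of the rank one summands in
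the $k$th group.
\end{proof}

Finally we relate the two theorems. Shrink $\delta$ so that the positive
points of $\DD\times(0,1]$ lie in the domain of Theorem~\ref{thm:formal}.
The joint eigenvalues for $\sQ_-$ stay bounded as $t\to0$, so $\sQ'$
corresponds to the bounded critical points. At a semisimple point and for
an admissible phase, the \emph{sectorial lift} of
$\sQ_-\cong\sQ'\subset\sQ_+$ sends the asymptotic basis vector with
leading term $\Phi\psi_i$ to the one with leading term $\psi_i$.

\begin{Corollary}\label{cor:locus}
Let $\DD_1\subset\DD$ be compact and let $t_0$ be sufficiently small.
Suppose that $q\in\DD_1$ is positive, $0<t\le t_0$, the critical points of
$F_{q,t}$ are non-degenerate, and $\vartheta$ is admissible with
$|\vartheta|<\frac\pi{2J}$. Then the sectorial lift at $(q,t,\vartheta)$
sends $\fs_V$ to $\fs_{\varphi^*V}$ for all $V\in K(\X_-)$.
\end{Corollary}

\begin{proof}
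Enlarge $\DD_1$ so that its positive part is a convex body in logarithmic
co-ordinates. First let $q$ be generic, $\vartheta$ admissible for
$F_{q,0}$, and $t$ very small. The truncated straight thimbles of the
bounded critical points deform continuously to $t=0$. By
Proposition~\ref{prop:pullback} and the proof of
Lemma~\ref{lem:transport}, the corresponding asymptotic vectors are
$\fs_{V_i}$ for $\X_-$ and $\fs_{\varphi^*V_i}$ for $\X_+$. To compare
signs, let $\psi_i$ be the leading term of $\fs_{\varphi^*V_i}$. At $z=0$,
the number $(\Theta_-(w_v^-),\Phi\psi_i)=(\Theta_+(w_v^-),\psi_i)$ is the
leading stationary phase coefficient of $w_v^-$ along the $i$th thimble.
It is continuous at $t=0$, so $\Phi\psi_i$ is the leading term of
$\fs_{V_i}$. This proves the claim in this case.

Now move $(q,t,\vartheta)$ to any other allowed value along a generic
path, letting $q$ and $t$ be slightly complex. For small $t_0$, the rays
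from the bounded critical values never meet a satellite. Since $\varphi^*$
preserves the Euler pairing, (F3) shows that the two families of $N_-$
vectors undergo the same mutations. So the linear map between their spans
does not change.
\end{proof}

\end{document}
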